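\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathsf M}
\newcommand{\e}{\mathbf e}
\newcommand{\vx}{\mathbf x}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Maximal Operators on Weyl Sums]{A Short Self-Contained Proof of the Sharp Bound for Maximal Operators on Weyl Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Chen and Shparlinski (2021) have found the exponent of growth of the $L^\rho$-norms of maximal operators on Weyl sums for large $\rho$. We prove their theorem from first principles. One inequality in one variable gives the lower bound and reduces the upper bound to the Vinogradov mean value theorem, which the earlier proofs quote. We prove that theorem too, by a short form of Wooley's efficient congruencing whose main tools are the H\"older inequality and the Chinese remainder theorem.
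\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up and motivation}
Let $\bphi=(\varphi_1,\ldots,\varphi_d)$ list the monomials $T,\ldots,T^d$ in any order. Write $\e(z)=\exp(2\pi iz)$ and consider the {\it Weyl sum}
$$
S(\vx)=\sum_{n=1}^N\e\left(x_1\varphi_1(n)+\ldots+x_d\varphi_d(n)\right),\qquad \vx\in[0,1]^d.
$$
For $0\le k\le d$ and $\rho>0$, the norm of the associated {\it maximal operator} is
$$
\sM_{k,\rho}=\sM_{k,\rho}(\bphi,N)
=\left(\int_{[0,1]^k}\sup_{x_{k+1},\ldots,x_d}|S(\vx)|^\rho\,dx_1\ldots dx_k\right)^{1/\rho}.
$$
Thus $\sM_{0,\rho}=N$, and $\sM_{d,\rho}$ is the $L^\rho$-norm of $S$. We put
$$
\tau_k=\sum_{j=1}^k\deg\varphi_j\qquad\text{and}\qquad s(d)=\frac{d(d+1)}2 .
$$
For large $\rho$ it is known that $\sM_{k,\rho}=N^{1-\tau_k/\rho+o(1)}$. Our aim is a short proof of this which assumes nothing about exponential sums.

\subsection{Notation}
Both $U\ll V$ and $U=O(V)$ mean that $|U|$ is at most a constant multiple of $V$. The constant may depend on $d$, $\rho$, $\eps$ and an auxiliary prime $p$; a subscript shows any further dependence. The symbol $o(1)$ refers to $N\to\infty$. In a sum over $K\bmod p^a$, the variable $K$ runs through the residue classes modulo $p^a$, viewed as subsets of $\Z$.

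\subsection{Previous results}
Baker, Chen and Shparlinski~\cite[Theorem~1.1]{BCS} have shown that
\begin{equation}\label{eq:main}
N^{1-\tau_k/\rho}\ll\sM_{k,\rho}\le N^{1-\tau_k/\rho+o(1)}
\end{equation}
for $1\le k\le d$ and $\rho\ge 2s(d)+d-k$. They integrate a level set estimate of Chen and Shparlinski~\cite{ChSh1}, which rests on the completion and box counting arguments of~\cite{ChSh2}. Recently Chen, Miao, Yuan and Zhao~\cite[Theorem~1.2]{CMYZ} have replaced these steps by a short argument with Dirichlet kernels. For $d\ge3$ and $k<d$ they obtain the upper bound in the wider range $\rho\ge2s(d)$.

Both proofs quote the optimal {\it Vinogradov mean value theorem}
\begin{equation}\label{eq:MVT}
\int_{[0,1]^d}|S(\vx)|^{2s(d)}\,d\vx\le N^{s(d)+o(1)},
\end{equation}
due to Wooley~\cite{Wool1} for $d=3$ and to Bourgain, Demeter and Guth~\cite{BDG} for $d\ge4$. This bound is itself the case $k=d$ of~\eqref{eq:main}, and it holds nearly all of the difficulty. Wooley~\cite{Wool2} has proved it for every $d$ by nested efficient congruencing. Shorter accounts are due to Heath-Brown~\cite{HB} for $d=3$ and, in the language of decoupling, to Guo, Li, Yung and Zorin-Kranich~\cite{GLYZ} for all $d$.

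\subsection{The new proof}
We establish~\cite[Theorem~1.1]{BCS}, in the wider range of~\cite{CMYZ}, without quoting~\eqref{eq:MVT}.

\begin{theorem}\label{thm:main}
The bounds~\eqref{eq:main} hold for every ordering $\bphi$ of $T,\ldots,T^d$, every $1\le k\le d$ and every real $\rho\ge2s(d)$.
\end{theorem}

We remove the suprema with the classical Nikolskii inequality (Lemma~\ref{lem:Nik}). For the upper bound this is the same principle as in~\cite{CMYZ}. Our version needs no kernel estimates, and it gives the lower bound at the same time. A reader who grants~\eqref{eq:MVT} needs only this lemma and Section~\ref{sec:proof}.

The main simplification is in the proof of~\eqref{eq:MVT}. Its strategy is Wooley's~\cite{Wool2}: we use his mixed moments over two residue classes and his induction on the degree, and the recursion~\eqref{eq:rec} has the shape found in~\cite{Wool2,GLYZ}. Our contribution is the statement to which the induction is applied. It concerns arbitrary functions on an {\it arbitrary measure space}, and assumes only that certain integrals vanish. One factor of a mixed moment can then be absorbed into the measure, after which the statement of lower degree applies as it stands.

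This makes unnecessary the perturbed polynomial systems of~\cite{Wool2}, as well as the Fourier localisation, weight functions and general curves of~\cite{GLYZ}. Moreover, a direct induction with explicit exponents replaces the analysis of a tree of iterations or of limiting exponents.

\section{Bounds of suprema and mean values}

\subsection{Suprema of trigonometric polynomials}
The following form of the Nikolskii inequality and its proof are classical, see~\cite[Chapter~4]{DL}.

\begin{lemma}\label{lem:Nik}
Let $f(x)=\sum_{j=1}^Lc_j\e(jx)$, let $\rho>0$ and put $\ell=\lceil\rho/2\rceil$. Then
$$
\|f\|_\infty^\rho\le\ell L\int_0^1|f(x)|^\rho\,dx .
$$
\end{lemma}

\begin{proof}
The polynomial $f^\ell$ has at most $\ell L$ terms. The Cauchy inequality and the Parseval identity therefore give
$$
\|f\|_\infty^{2\ell}\le\ell L\int_0^1|f|^{2\ell}\,dx\le\ell L\,\|f\|_\infty^{2\ell-\rho}\int_0^1|f|^\rho\,dx,
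$$
and the result follows.
\end{proof}

\subsection{Orthogonal families}
Fix a prime $p>d$. A {\it family} is a sequence $(g_n)_{n\in\Z}$ of bounded measurable complex functions on a space with a finite measure $\mu$, of which only finitely many are nonzero. For $I\subseteq\Z$ we write
$$
g_I=\sum_{n\in I}g_n .
$$
The next condition is a kind of superorthogonality, in the terminology of~\cite{Pierce}.

\begin{definition}
Let $h\ge0$ be an integer. A family is {\it $(d,h)$-orthogonal} for $\mu$ if, whenever
$$
\int\prod_{i=1}^{s(d)}g_{u_i}\overline{g_{v_i}}\,d\mu\ne0,
$$
every $P\in\Z[T]$ of degree at most $d$ satisfies
\begin{equation}\label{eq:cong}
\sum_{i=1}^{s(d)}\left(P(u_i)-P(v_i)\right)\equiv0\pmod{p^{dh}}.
\end{equation}
\end{definition}

It is enough to check~\eqref{eq:cong} for $P=T,\ldots,T^d$.

We say that a set $I\subseteq\Z$ has {\it level} $a$ if it is contained in one class $\xi+p^a\Z$; it then has every smaller level too. Two sets are {\it separated} if they are contained in two different classes modulo $p$.

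For $I\subseteq\xi+p^a\Z$, the {\it rescaled family} $g^{I,a}$ has $n$th term $g_{\xi+p^an}$ if $\xi+p^an\in I$, and $0$ otherwise. Its total sum is $g_I$. Its sums over the classes modulo $p^m$ are the functions $g_{I\cap K}$, where $K\subseteq\xi+p^a\Z$ is a class modulo $p^{a+m}$. In any norm, the triangle and Cauchy inequalities give
\begin{equation}\label{eq:triv}
\|g_I\|^2\le p^m\sum_{K\bmod p^{a+m}}\|g_{I\cap K}\|^2 .
\end{equation}

Rescaled families inherit orthogonality in two ways.

\begin{lemma}\label{lem:inherit}
Let $(g_n)$ be $(d,h)$-orthogonal for $\mu$, and let $I$ have level $a$.
\begin{itemize}
\item[(i)] If $a\le h$, then $g^{I,a}$ is $(d,h-a)$-orthogonal for $\mu$.
\item[(ii)] Let $J$ be separated from $I$ and have level $b\le h$. Suppose that the integers $1\le r<d$ and $m\ge1$ satisfy
\begin{equation}\label{eq:cond}
r(a+m)\le\min\{(r+1)a,\ (d-r+1)b\}.
\end{equation}
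Then $g^{I,a}$ is $(r,m)$-orthogonal for the measure $\nu$ given by
$$
d\nu=|g_J|^{2s(d)-2s(r)}\,d\mu .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $I\subseteq\xi+p^a\Z$. For (i), take $P=(T-\xi)^j$ in~\eqref{eq:cong} for $1\le j\le d$, and divide by $p^{ja}$.

For (ii), we may assume that $I$ and $J$ are nonempty, so that $J\subseteq\eta+p^b\Z$ with $p\nmid\xi-\eta$. Suppose that
$$
\int\prod_{i=1}^{s(r)}g_{u_i}\overline{g_{v_i}}\,d\nu\ne0,\qquad u_i,v_i\in I .
$$
Expanding the density $(g_J\overline{g_J})^{s(d)-s(r)}$, we find further integers $u_i,v_i\in J$, for $s(r)<i\le s(d)$, such that~\eqref{eq:cong} holds for all $P$. By~\eqref{eq:cond} we have $r(a+m)\le dh$, so we may read~\eqref{eq:cong} as an equation in the ring $R=\Z/p^{r(a+m)}\Z$.

Fix $1\le j\le r$. Since $\xi-\eta$ is a unit of $R$, the Chinese remainder theorem gives $Q\in R[T]$ of degree less than $d$ with
$$
Q\equiv j(T-\xi)^{j-1}\bmod(T-\xi)^r,\qquad Q\equiv0\bmod(T-\eta)^{d-r}.
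$$
Since $1,\ldots,d$ are units too, $Q=P'$ for some $P\in R[T]$ of degree at most $d$, and expanding $P$ about $\xi$ and $\eta$ shows that
\begin{align*}
P&\equiv P(\xi)+(T-\xi)^j\bmod(T-\xi)^{r+1},\\
P&\equiv P(\eta)\bmod(T-\eta)^{d-r+1}.
\end{align*}
By~\eqref{eq:cond}, in $R$ we now have $P(u)=P(\xi)+(u-\xi)^j$ for $u\in I$, and $P(u)=P(\eta)$ for $u\in J$. Hence~\eqref{eq:cong} becomes
$$
\sum_{i=1}^{s(r)}\left((u_i-\xi)^j-(v_i-\xi)^j\right)\equiv0\pmod{p^{r(a+m)}}.
$$
Dividing by $p^{ja}$ gives the required congruence modulo $p^{rm}$.
\end{proof}

\subsection{Mean values of orthogonal families}
For orthogonal families, almost all of the loss in~\eqref{eq:triv} can be removed.

\begin{lemma}\label{lem:split}
Let $1\le d<p$, $s=s(d)$ and $\eps>0$. There is a constant $C=C(d,p,\eps)$ such that, for all $h\ge0$ and all $\mu$, every family which is $(d,h)$-orthogonal for $\mu$ satisfies
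\begin{equation}\label{eq:split}
\int|g_\Z|^{2s}\,d\mu\le Cp^{\eps h}\left(\sum_{K\bmod p^h}\|g_K\|_{L^{2s}(\mu)}^2\right)^s .
\end{equation}
\end{lemma}

\begin{proof}
For $d=1$ the functions $g_K$ are pairwise orthogonal, so $C=1$ works. Let $d\ge2$ and assume the lemma for all smaller degrees.

We find $h_0=h_0(d,p,\eps)$ with the following property: for any $C>0$ and $h\ge h_0$, if~\eqref{eq:split} holds with the constant $C$ for $0,\ldots,h-1$, then it holds with the same constant for $h$. This suffices, because~\eqref{eq:triv} gives~\eqref{eq:split} for $h<h_0$ with $C=p^{sh_0}$. No implied constant below depends on $C$, on $h$, on the levels, or on the family and its measure.

Fix a $(d,h)$-orthogonal family, and put
$$
E=Cp^{\eps h},\qquad \delta=\frac{\eps}{2d^2},\qquad
w(I)=\sum_{K\bmod p^h}\|g_{I\cap K}\|_{L^{2s}(\mu)}^2 .
$$
Note that $w$ is additive when a set is split into classes modulo $p^a$ with $a\le h$. If $J$ has level $b$ with $1\le b\le h$, then Lemma~\ref{lem:inherit}(i) and the hypothesis for $h-b$ give
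\begin{equation}\label{eq:hyp}
\int|g_J|^{2s}\,d\mu\le p^{-\eps b}E\,w(J)^s .
\end{equation}

For $0\le r<d$ and $1\le b\le h$, let $B_r(b)$ be the least nonnegative number such that
$$
\int|g_I|^{2s(r)}|g_J|^{2s-2s(r)}\,d\mu\le B_r(b)\,E\,w(I)^{s(r)}w(J)^{s-s(r)}
$$
whenever $I$ and $J$ are separated and $J$ has level $b$. For $r=0$ the factors involving $I$ are omitted. By~\eqref{eq:hyp} and the H\"older inequality,
\begin{equation}\label{eq:start}
B_0(b)\le p^{-\eps b}\qquad\text{and}\qquad B_r(b)\le1 .
\end{equation}

\medskip
\noindent{\bf Step 1. A recursion.}
Let $1\le r<d$ and $1\le b\le h/d$. Put
$$
\theta=\frac1{d-r+1}\qquad\text{and}\qquad c=\left\lceil\frac{(d-r+1)b}r\right\rceil,
$$
so that $1\le c\le db\le h$. We claim that
\begin{equation}\label{eq:rec}
B_r(b)\ll p^{\delta b}B_{d-r}(c)^\theta B_{r-1}(b)^{1-\theta}.
\end{equation}

Take $I$ and $J$ as in the definition of $B_r(b)$, and $\nu$ as in Lemma~\ref{lem:inherit}(ii). The integral to be estimated is $V(0)$, where
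$$
V(a)=\left(\sum_{K\bmod p^a}\|g_{I\cap K}\|_{L^{2s(r)}(\nu)}^2\right)^{s(r)}.
$$
By the present lemma in degree $r$, with $\delta/(2d)$ in place of $\eps$, there is $m=m(d,p,\eps)\ge1$ such that all $(r,m)$-orthogonal families satisfy the degree $r$ case of~\eqref{eq:split} with the factor $p^{\delta m/d}$ in place of $Cp^{\eps h}$. Condition~\eqref{eq:cond} holds when $rm\le a<c-m$. Applying Lemma~\ref{lem:inherit}(ii) to each set $I\cap K$, we obtain
$$
V(a)\le p^{\delta m/d}\,V(a+m),\qquad rm\le a<c-m .
$$
Also $V(a)\le p^sV(a+1)$ for every $a$, by~\eqref{eq:triv}. We pass from $a=0$ to $a=c$, using the first inequality whenever it applies and the second otherwise. The second is used at most $rm+m\le dm$ times, so
\begin{equation}\label{eq:V}
V(0)\le p^{sdm+\delta c/d}\,V(c)\ll p^{\delta b}\,V(c).
\end{equation}

Now let $H=I\cap K$, where $K$ is a class modulo $p^c$. Since
$$
s(r)=\theta\left(s-s(d-r)\right)+(1-\theta)s(r-1),
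$$
the H\"older inequality gives
\begin{align*}
\int|g_H|^{2s(r)}\,d\nu
&\le\left(\int|g_J|^{2s(d-r)}|g_H|^{2s-2s(d-r)}\,d\mu\right)^{\theta}\\
&\qquad\times\left(\int|g_H|^{2s(r-1)}|g_J|^{2s-2s(r-1)}\,d\mu\right)^{1-\theta}\\
&\le B_{d-r}(c)^\theta B_{r-1}(b)^{1-\theta}E\,w(H)^{s(r)}w(J)^{s-s(r)} .
\end{align*}
We raise this to the power $1/s(r)$ and sum over $K$. As the numbers $w(H)$ add up to $w(I)$, we get
$$
V(c)\le B_{d-r}(c)^\theta B_{r-1}(b)^{1-\theta}E\,w(I)^{s(r)}w(J)^{s-s(r)} .
$$
Together with~\eqref{eq:V}, this proves~\eqref{eq:rec}.

\medskip
\noindent{\bf Step 2. Iteration.}
We claim that, for every integer $t\ge0$,
\begin{equation}\label{eq:decay}
B_r(b)\ll_t p^{-tr(d-r)\delta b},\qquad 1\le r<d,\quad 1\le b\le h/d^t .
\end{equation}
For $t=0$ this is~\eqref{eq:start}. Assume it for $t$, and let $1\le b\le h/d^{t+1}$. We show by induction on $r$ that
\begin{equation}\label{eq:inner}
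B_r(b)\ll_t p^{-(d-r)(tr+2d-r)\delta b},\qquad 0\le r<d .
\end{equation}
For $r=0$ this is again~\eqref{eq:start}, since $2d^2\delta=\eps$. For $r\ge1$ we have $c\le h/d^t$ and $\theta rc\ge b$. Hence~\eqref{eq:decay}, and~\eqref{eq:inner} for $r-1$, give
\begin{align*}
B_{d-r}(c)^\theta&\ll_t p^{-(d-r)t\delta b},\\
B_{r-1}(b)^{1-\theta}&\ll_t p^{-(d-r)(t(r-1)+2d-r+1)\delta b}.
\end{align*}
Inserting these bounds and $p^{\delta b}\le p^{(d-r)\delta b}$ into~\eqref{eq:rec} yields~\eqref{eq:inner}. Since $2d-r\ge r$, this gives~\eqref{eq:decay} for $t+1$.

\medskip
\noindent{\bf Step 3. Closing the induction.}
Take $t=\lceil6s/\delta\rceil$ and $1\le b\le h/d^t$, so that $B_1(b)\ll p^{-6sb}$ by~\eqref{eq:decay}.

At a given point of the measure space, let $|g_I|$ and $|g_{I'}|$ be the largest and the second largest of the absolute values of the sums over classes modulo $p$. Among the classes $J\subseteq I'$ modulo $p^b$, choose one with the largest $|g_J|$. Then $|g_{I'}|\le\min\{|g_I|,\,p^{b-1}|g_J|\}$, and so
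$$
|g_\Z|\le|g_I|+p|g_{I'}|\le|g_I|+p^b\left(|g_I|^2|g_J|^{2s-2}\right)^{1/(2s)} .
$$
By the Minkowski inequality, $\|g_\Z\|_{L^{2s}(\mu)}$ is therefore at most
$$
\left(\sum_I\int|g_I|^{2s}\,d\mu\right)^{1/(2s)}
+p^b\left(\sum_{I,J}\int|g_I|^2|g_J|^{2s-2}\,d\mu\right)^{1/(2s)},
$$
where $I$ runs through the classes modulo $p$, and $J$ through the classes modulo $p^b$ separated from $I$. The first sum is at most $p^{-\eps}E\,w(\Z)^s$, by~\eqref{eq:hyp} and the additivity of $w$. The second is at most
$$
p^{b+1}B_1(b)E\,w(\Z)^s\ll p^{-4sb}E\,w(\Z)^s .
$$
Thus
$$
\|g_\Z\|_{L^{2s}(\mu)}\le\left(p^{-\eps/(2s)}+O(p^{-b})\right)\left(E\,w(\Z)^s\right)^{1/(2s)} .
$$
Fix $b=b(d,p,\eps)$ so large that the first factor is at most $1$. Then~\eqref{eq:split} holds for $h$, provided that $h\ge h_0=d^tb$. This completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}
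Let $1\le j\le d$. As a function of $x_j$, the sum $S(\vx)$ is a polynomial as in Lemma~\ref{lem:Nik}, with $L=N^{\deg\varphi_j}$. Hence
$$
|S(\vx)|^\rho\ll N^{\deg\varphi_j}\int_0^1\sup_{y_{j+1},\ldots,y_d}
|S(x_1,\ldots,x_{j-1},y_j,\ldots,y_d)|^\rho\,dy_j .
$$
Taking the supremum over $x_j,\ldots,x_d$ and integrating over $x_1,\ldots,x_{j-1}$, we obtain $\sM_{j-1,\rho}^\rho\ll N^{\deg\varphi_j}\sM_{j,\rho}^\rho$. Since $\sM_{0,\rho}=N$ and $\tau_d=s(d)$, these inequalities combine to give
\begin{equation}\label{eq:chain}
N^\rho\ll N^{\tau_k}\sM_{k,\rho}^\rho\ll N^{s(d)}\sM_{d,\rho}^\rho,\qquad\rho>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
The first inequality in~\eqref{eq:chain} is the lower bound.

For the upper bound, let $p$ be the least prime exceeding $d$, and choose $h$ with $N\le p^h<pN$. Let $g_n$ be the $n$th term of $S$ for $1\le n\le N$, and let $g_n=0$ otherwise. The integral of $\prod_i g_{u_i}\overline{g_{v_i}}$ over $[0,1]^d$ vanishes unless $\sum_i(u_i^j-v_i^j)=0$ for $1\le j\le d$. So this family is $(d,h)$-orthogonal for the Lebesgue measure.

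Each class modulo $p^h$ contains at most one of $1,\ldots,N$, so the sum in~\eqref{eq:split} equals $N$. As $\eps$ is arbitrary, Lemma~\ref{lem:split} proves~\eqref{eq:MVT}. For $\rho\ge2s(d)$, the bound $|S(\vx)|\le N$ now gives
$$
N^{s(d)}\sM_{d,\rho}^\rho\le N^{\rho-s(d)}\int_{[0,1]^d}|S(\vx)|^{2s(d)}\,d\vx\le N^{\rho+o(1)},
$$
and the second inequality in~\eqref{eq:chain} yields the upper bound. \qed

\section{Comments}

Two further devices above are borrowed. The refinement in short steps which leads to~\eqref{eq:V} is an arithmetic version of the iteration of Pramanik and Seeger~\cite{PS}, and has counterparts in~\cite{Wool2,GLYZ}. The comparison of the two largest terms in Step~3 is a simple case of the argument of Bourgain and Guth~\cite{BG}.

The proof of the upper bound is unchanged if the terms of $S$ carry complex weights $a_n$ with $|a_n|\le N^{o(1)}$. For the unweighted sums, with $d\ge3$ and $\rho>2s(d)$, one knows that $\sM_{d,\rho}^\rho\ll N^{\rho-s(d)}$, see~\cite[Corollary~1.3]{Wool2}. If this is quoted, then~\eqref{eq:chain} removes the factor $N^{o(1)}$ from~\eqref{eq:main} in that range.

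For $\rho\le2s(d)$, Theorem~\ref{thm:main} and the H\"older inequality give $\sM_{k,\rho}\le N^{1-\tau_k/(2s(d))+o(1)}$. Hence~\cite[Theorem~1.2]{BCS} also follows whenever $2^{d-1}\tau_k\ge2s(d)$. We do not treat its six remaining cases, in which $k=1$ and $d\le6$, or the separate results of~\cite{BCS} on Gauss sums.

\end{document}
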